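# Optimal Distributed Optimization in Networks with Malicious Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that malicious agents limit the accuracy of decentralized optimization without reducing its speed. The honest agents hold $L$-smooth and $\mu$-strongly convex functions, form a graph of algebraic connectivity at least $\lambda$, and each give weight at most $b$ to malicious neighbors. Let $\delta=2b/\lambda$, and let $\zeta$ bound the root mean square of the local gradients at the optimum. The best distance to the optimum that can be guaranteed is $(1+O(\sqrt\delta))\sqrt{\delta/2}\;\zeta/\mu$, whatever the number of agents, the dimension, the spectral gap and the condition number. Any accuracy exceeding this level by a fixed factor is reached, up to constants, with the numbers of communication rounds and gradient evaluations that are already necessary without malicious agents. We also obtain accelerated agreement on the whole range $\delta<1$, beyond which agreement is impossible. These results rest on two quadratic inequalities that describe a trimmed consensus step under any attack.

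## 1 Introduction

A set $\mathcal V=\{1,\dots,n\}$ of honest agents, each holding a function $f_i:\mathbb R^d\to\mathbb R$, wants to solve
$$\min_{x\in\mathbb R^d}\ f(x)=\frac1n\sum_{i=1}^n f_i(x).\tag{1}$$
They communicate in synchronous rounds over a network with symmetric weights $w_{ij}\ge0$. Most methods for (1) combine gradient steps with consensus steps, in which agent $i$ computes $\sum_j w_{ij}(x_i-x_j)$.

Suppose that the network also contains a set $\mathcal B$ of *malicious* (Byzantine) agents, whose identities are unknown. They know everything, cooperate, and may send any value to each neighbor in each round. One such neighbor can give a consensus step an arbitrary result. We measure their presence as in [2].

**Definition 1 (Class of networks).** Let $A$ be the Laplacian of the subgraph induced by $\mathcal V$. We consider the networks such that

1. zero is a simple eigenvalue of $A$, and the other eigenvalues lie in $[\lambda,\Lambda]$, with $\lambda>0$;
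2. $\sum_{j\in\mathcal B}w_{ij}\le b$ for all $i\in\mathcal V$.

We set $\chi=\Lambda/\lambda$ and $\delta=2b/\lambda$.

On a complete graph with equal weights, $\chi=1$ and $\delta=2|\mathcal B|/n$.

**Definition 2 (Class of problems).** Each $f_i$ is $L$-smooth and $\mu$-strongly convex, with $\mu>0$ and $\kappa=L/\mu$. The solution $x^*$ of (1) satisfies
$$\|x^*\|\le R,\qquad \frac1n\sum_{i=1}^n\|\nabla f_i(x^*)\|^2\le\zeta^2,$$
where $R\ge\zeta/\mu>0$. The outputs $x_i$ of the honest agents are evaluated by
$$E_x=\frac1n\sum_{i=1}^n\|x_i-x^*\|^2,\qquad E_f=\frac1n\sum_{i=1}^n\big(f(x_i)-f(x^*)\big).$$

The agents know these parameters and their own weights. Heterogeneity is only bounded at the optimum. The local minimizers already give $E_x\le\zeta^2/\mu^2$, so we study targets $E_x\le\epsilon^2$ with $\epsilon\le\zeta/\mu$.

Colla and Hendrickx [1] showed how to compute worst-case guarantees that do not depend on $n$ for such settings, when all agents are honest. They also introduced classes of agents, and named a class of malicious agents as a possible application. This raises three questions about the best worst-case performance: how many malicious agents can be tolerated, which accuracy remains attainable, and at what cost.

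### 1.1 Contributions and paper organization

We answer these questions with guarantees independent of $n$ and $d$. Define
$$\mathcal T(\epsilon)=\sqrt{\chi\kappa}\,\log\Big(1+\frac{\zeta}{\mu\epsilon\sqrt\kappa}\Big),\qquad \mathcal G(\epsilon)=\sqrt\kappa\,\log\frac{2R}{\epsilon}.$$

- **Tolerance.** For every fixed $\delta<1$, the honest agents agree at the accelerated rate $1-\Theta(1/\sqrt\chi)$, with a bias independent of $\chi$. For $\delta\ge1$ they cannot agree.
- **Accuracy.** For $\delta<1$, the infimum $\epsilon^*$ of the accuracies that can be guaranteed satisfies
$$\sqrt{\frac\delta2}\ \le\ \frac{\mu\,\epsilon^*}{\zeta}\ \le\ \min\Big\{\frac{\sqrt{\delta/2}}{1-\sqrt\delta},\ \sqrt\delta\Big\}.\tag{2}$$
The two sides differ by a factor at most $\sqrt2$, which tends to $1$ as $\delta\to0$. The best attainable $E_f$ is of order $\delta(1+\delta\kappa)\zeta^2/\mu$.
- **Speed.** Every accuracy exceeding the first upper bound in (2) by a fixed factor is reached in $O(\mathcal T(\epsilon))$ rounds, with $O(\mathcal G(\epsilon))$ gradient evaluations per agent. Both counts are optimal even when $\mathcal B$ is empty. No relation between $\delta$ and $\chi$ or $\kappa$ is required.

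Section 2 describes trimmed consensus steps by quadratic constraints and uses them to accelerate averaging. Section 3 builds the optimization method. Section 4 proves the lower bounds.

### 1.2 Related work

The closest work is that of Gaucher, Dieuleveut and Hendrikx [2], which improves on the tolerances obtained in [3, 4]. They prove an impossibility result for $\delta\ge1$ and give a clipping rule that works for $\delta<1/2$. Their averaging method needs a number of rounds proportional to $\chi$, and their bound on its squared bias is $8\chi\delta/(1-2\delta)^2$ times the initial variance. They reach $\delta<1$ only with a rule that knows which neighbors are malicious, and ask whether a practical rule can do the same. Theorem 4 answers this question. Theorem 5 replaces $\chi$ by $\sqrt\chi$ in the number of rounds and removes it from the bias.

Our trimming rule is a weighted form of the W-MSR rule [5], applied to each coordinate. Asymptotic agreement under that rule follows from a combinatorial condition [5] that can be deduced from the algebraic connectivity [6]. What we add is its quadratic description, which gives rates and dimension-free errors. Other resilient decentralized methods use coordinate-wise trimming [7] or a total variation penalty [8]. To our knowledge, no earlier method on general graphs has an accelerated dependence on $\chi$ or a provably optimal error.

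With a trusted server, an error of order $\sqrt\delta$ is known to be unavoidable [9]. Acceleration is obtained in [10] under a uniform bound on the gradient dissimilarity, and in [11] under an assumption from [12] that lets it grow. For general smooth convex local functions, the accelerated guarantee of [11] covers a malicious fraction of order $\kappa^{-3/2}$. The impossibility result of [12] does not assume that each $f_i$ is $\mu$-strongly convex, so it does not conflict with (2).

Without malicious agents, the optimal complexities are due to [13, 14]. We reuse polynomial preconditioning from these works, increasing penalties from [15], the accelerated scheme of [16, 17], and inexact local steps in the spirit of gradient sliding [18, 19].

### 1.3 Notations

Bold letters stack the variables of the honest agents, with inner product $\langle\mathbf x,\mathbf y\rangle=\frac1n\sum_i x_i^Ty_i$. The consensus subspace is $\mathcal C=\{\mathbf x:x_1=\dots=x_n\}$. The projections of $\mathbf x$ on $\mathcal C$ and $\mathcal C^\perp$ are $\bar{\mathbf x}$ and $\mathbf x_\perp$. An $n\times n$ matrix $Q$ acts as $Q\otimes I_d$, and $\|\mathbf x\|_Q^2=\langle\mathbf x,Q\mathbf x\rangle$.

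Dividing all weights by $\lambda$, we assume that $\lambda=1$, $\Lambda=\chi$ and $b=\delta/2$. Then
$$\|\mathbf x\|_A^2=\frac1{2n}\sum_{i,j\in\mathcal V}w_{ij}\|x_i-x_j\|^2,\qquad \|\mathbf x_\perp\|\le\|\mathbf x\|_A\le\sqrt\chi\,\|\mathbf x_\perp\|.$$

The function $F(\mathbf x)=\frac1n\sum_if_i(x_i)$ is $L$-smooth and $\mu$-strongly convex, with gradient $(\nabla f_i(x_i))_i$. The vector $\mathbf x^*$ stacks $n$ copies of $x^*$, so that $\nabla F(\mathbf x^*)\in\mathcal C^\perp$ has norm at most $\zeta$. We write $a_+=\max\{a,0\}$. The constants in $O_\eta(\cdot)$ depend only on $\eta$.

## 2 Consensus steps with malicious agents

### 2.1 Representation of trimmed consensus steps

**Definition 3 (Trimmed consensus step).** Let $d=1$. Agent $i$ forms the differences $z_j=v_i-v_j$ with the values it receives, a missing message counting as $z_j=0$. It discards weight $b$ from the largest positive differences and weight $b$ from the most negative ones, and returns the weighted sum of the rest:
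$$\hat A(\mathbf v)_i=\int_0^\infty\Big[\big(N_i^+(t)-b\big)_+-\big(N_i^-(t)-b\big)_+\Big]dt,\qquad N_i^\pm(t)=\sum_{j:\ \pm z_j>t}w_{ij}.$$
For $d>1$, the rule is applied to each coordinate.

This step costs one round and one sort per coordinate. Its result also depends on the malicious messages, which we omit from the notation. All statements below hold for every choice of these messages.

**Theorem 4 (Constraints for trimmed steps).** *The error $\mathbf e=A\mathbf v-\hat A(\mathbf v)$ satisfies $\|e_i\|^2\le b\sum_{j\in\mathcal V}w_{ij}\|v_i-v_j\|^2$ for all $i\in\mathcal V$, and*
$$\|\mathbf e\|^2\le\delta\,\|\mathbf v\|_A^2,\qquad \|\bar{\mathbf e}\|^2\le\frac\delta2\,\|\mathbf v\|_A^2.\tag{3}$$

**Remark.** The first inequality says that the rule is a $(b,1)$-robust summation in the sense of [2], which is the property asked for there. The constraints (3) are linear in scalar products and scale-invariant in the sense of [1]. They can therefore be added to the agent-independent semidefinite program of [1] to bound the performance of methods using trimmed steps.

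*Proof.* All the quantities are sums over coordinates, so we may take $d=1$. Let $H_i^\pm(t)$ be the contribution of the honest neighbors to $N_i^\pm(t)$. Then $(A\mathbf v)_i=\int_0^\infty(H_i^+-H_i^-)\,dt$ and $H_i^\pm\le N_i^\pm\le H_i^\pm+b$. Hence
$$\varphi_i^\pm=H_i^\pm-(N_i^\pm-b)_+\quad\text{satisfies}\quad 0\le\varphi_i^\pm\le\min\{b,H_i^\pm\}.$$
We have $e_i=\ell_i^+-\ell_i^-$, where $\ell_i^\pm=\int_0^\infty\varphi_i^\pm\,dt\ge0$. Moreover,
$$(\ell_i^\pm)^2=2\int_0^\infty\varphi_i^\pm(t)\int_0^t\varphi_i^\pm(t')\,dt'\,dt\le2b\int_0^\infty tH_i^\pm(t)\,dt=b\sum_{j\in\mathcal V}w_{ij}\big(\pm(v_i-v_j)\big)_+^2.$$
Since $e_i^2\le(\ell_i^+)^2+(\ell_i^-)^2$, the first claim follows, and averaging over $i$ gives the first part of (3).

For a fixed sign, each edge contributes to the bound of at most one of its endpoints. Thus $\frac1n\sum_i(\ell_i^\pm)^2\le b\|\mathbf v\|_A^2$. The average of the $e_i$ is a difference of two nonnegative numbers $\frac1n\sum_i\ell_i^\pm$, each at most $\sqrt b\,\|\mathbf v\|_A$. This gives the second part of (3). ∎

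### 2.2 Accelerated averaging

In the following method, each agent communicates a moving average of its estimates $m_i$. This moving average starts at zero. By (3), the strength of the attack is proportional to $\|\mathbf y^k\|_A$, and starting from $\mathbf v$ could make this quantity as large as $\sqrt\chi\,\|\mathbf v_\perp\|$.

> **Algorithm 1: Gossip$(\mathbf v,\sigma,T)$.** Set $\theta=1/\sqrt\chi$, $\alpha=\sigma^2\theta$, $\mathbf x^0=0$ and $\mathbf m^0=\mathbf v$. For $k=0,\dots,T-1$:
> $$\mathbf y^k=(1-\theta)\mathbf x^k+\theta\mathbf m^k,\qquad \mathbf m^{k+1}=\mathbf m^k-\alpha\hat A(\mathbf y^k),\qquad \mathbf x^{k+1}=(1-\theta)\mathbf x^k+\theta\mathbf m^{k+1}.$$
> Return $\mathbf m^T$.

If $\hat A$ is replaced by $A$, the output is $p_T(A)\mathbf v$ for a polynomial $p_T$ with $p_T(0)=1$.

**Theorem 5 (Accelerated averaging).** *Let $\delta<1$ and $0<\sigma\le(1-\sqrt\delta)/10$. Set $\gamma=1-\sqrt\delta-5\sigma$ and $q=(1+\gamma\alpha)^{-1}$. Then, for all $T\ge1$,*
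$$\|\mathbf m^T_\perp\|^2\le(1+\sigma)\,q^T\,\|\mathbf v_\perp\|^2,\tag{4}$$
$$\|\bar{\mathbf m}^T-\bar{\mathbf v}\|\le\frac{1+\sigma}{\gamma}\sqrt{\frac\delta2}\ \|\mathbf v_\perp\|,\tag{5}$$
$$\|(\mathbf m^T-p_T(A)\mathbf v)_\perp\|^2\le\frac{3\delta\,\alpha T}{\gamma}\,q^{T-1}\,\|\mathbf v_\perp\|^2.\tag{6}$$
*Moreover, $p_T(a)^2\le(1+\sigma)q^T$ for each nonzero eigenvalue $a$ of $A$.*

The proof uses a one-step inequality for the function
$$V(\mathbf x,\mathbf m)=(1+\sigma)\sigma^2\|\mathbf x\|_A^2+\|\mathbf m\|^2+\sigma\|\mathbf m-\mathbf x\|^2 .$$

**Lemma 6.** *Let $\mathbf x,\mathbf m,\mathbf e\in\mathcal C^\perp$ and $\mathbf y=(1-\theta)\mathbf x+\theta\mathbf m$, with $\|\mathbf e\|\le\sqrt\delta\,\|\mathbf y\|_A$. Set $\mathbf m^+=\mathbf m-\alpha(A\mathbf y-\mathbf e)$ and $\mathbf x^+=(1-\theta)\mathbf x+\theta\mathbf m^+$. Then*
$$q^{-1}V(\mathbf x^+,\mathbf m^+)+\gamma\alpha\|\mathbf y\|_A^2\le V(\mathbf x,\mathbf m).$$

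*Proof.* Let $h=\frac12\|\cdot\|_A^2$, and let $\ell(\mathbf w)=h(\mathbf w)-\frac12\|\mathbf w-\mathbf y\|_A^2$ be its tangent at $\mathbf y$. We have $\mathbf x^+-\mathbf y=\theta(\mathbf m^+-\mathbf m)$ and $\theta^2\chi=1\le\theta/\alpha$. So, for any $\mathbf w$,
$$h(\mathbf x^+)\le(1-\theta)h(\mathbf x)+\theta\ell(\mathbf w)+\theta\langle A\mathbf y,\mathbf m^+-\mathbf w\rangle+\frac{\theta}{2\alpha}\|\mathbf m^+-\mathbf m\|^2 .$$
Substitute $A\mathbf y=(\mathbf m-\mathbf m^+)/\alpha+\mathbf e$ and multiply by $2\alpha/\theta=2\sigma^2$:
$$\begin{aligned}\sigma^2\|\mathbf x^+\|_A^2+\|\mathbf m^+-\mathbf w\|^2\le{}&\sigma^2\|\mathbf x\|_A^2+\|\mathbf m-\mathbf w\|^2+2\alpha\langle\mathbf e,\mathbf m^+-\mathbf w\rangle\\&+\alpha\big(\|\mathbf w\|_A^2-\|\mathbf x\|_A^2-\|\mathbf w-\mathbf y\|_A^2\big).\end{aligned}$$
We add this inequality at $\mathbf w=0$ to $\sigma$ times the same inequality at $\mathbf w=\mathbf x$. Put $\mathbf p=\mathbf m^+-\mathbf x$, and note that $\|\mathbf m^+-\mathbf x^+\|^2\le(1-\theta)\|\mathbf p\|^2$ and $\sigma\theta=\alpha/\sigma$. Writing $V$ and $V^+$ for the two values of $V$, we get
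$$\frac{V^+-V}{\alpha}\le-\|\mathbf y\|_A^2-\|\mathbf x\|_A^2-\frac{\|\mathbf p\|^2}{\sigma}+2\langle\mathbf e,\mathbf x+(1+\sigma)\mathbf p\rangle.$$

Let $S=\|\mathbf x\|_A+2\|\mathbf p\|$. The last term is at most $2\sqrt\delta\,\|\mathbf y\|_AS\le\sqrt\delta\,(\|\mathbf y\|_A^2+S^2)$. By the Cauchy–Schwarz inequality, $S^2\le(1+4\sigma)(\|\mathbf x\|_A^2+\|\mathbf p\|^2/\sigma)$. Therefore
$$\frac{V^+-V}{\alpha}\le-(1-\sqrt\delta)\|\mathbf y\|_A^2-(1-\sqrt\delta-4\sigma)S^2 .$$

Finally, $\mathbf x^+=\mathbf x+\theta\mathbf p$ gives $\|\mathbf x^+\|_A\le S$, and
$$\|\mathbf m^+\|^2+\sigma\|\mathbf m^+-\mathbf x^+\|^2\le(\|\mathbf x\|_A+\|\mathbf p\|)^2+\|\mathbf p\|^2\le S^2 .$$
Hence $V^+\le(1+\sigma)S^2$. The claim follows from $\gamma(1+\sigma)\le1-\sqrt\delta-4\sigma$. ∎

*Proof of Theorem 5.* Write $\hat A(\mathbf y^k)=A\mathbf y^k-\mathbf e^k$. By (3), Lemma 6 applies to the projections of the iterates on $\mathcal C^\perp$. Let $V_k$ be the corresponding value of $V$, so that $V_0=(1+\sigma)\|\mathbf v_\perp\|^2$. Multiplying by $q^{-k}$ and summing gives
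$$q^{-T}V_T+\gamma\alpha\sum_{k<T}q^{-k}\|\mathbf y^k\|_A^2\le V_0.\tag{7}$$
This proves (4). The case $\mathbf e^k=0$, with $\mathbf v$ an eigenvector, gives the bound on $p_T$.

Next, $\bar{\mathbf m}^T-\bar{\mathbf v}=\alpha\sum_{k<T}\bar{\mathbf e}^k$. By the Cauchy–Schwarz inequality, (7) and $\gamma\alpha\le\sigma$,
$$\alpha\sum_{k<T}\|\mathbf y^k\|_A\le\Big(\frac{V_0}\gamma\Big)^{1/2}\Big(\frac{\alpha}{1-q}\Big)^{1/2}\le\frac{1+\sigma}{\gamma}\|\mathbf v_\perp\|.$$
The second part of (3) then gives (5).

By linearity, $(\mathbf m^T-p_T(A)\mathbf v)_\perp$ is the sum over $k$ of the responses of the error-free recursion to the states $(\mathbf x,\mathbf m)=\alpha(\theta\mathbf e^k_\perp,\mathbf e^k_\perp)$, after $T-1-k$ steps. Such a state has $V\le2\alpha^2\|\mathbf e^k\|^2$, and each error-free step multiplies $V$ by at most $q$. The norm of the sum is thus at most
$$\sqrt{2\delta}\;q^{(T-1)/2}\,\alpha\sum_{k<T}q^{-k/2}\|\mathbf y^k\|_A\le\sqrt{2\delta}\;q^{(T-1)/2}\sqrt{\alpha T\,V_0/\gamma},$$
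by (7). This proves (6). ∎

### 2.3 Section summary: consensus oracles

The next section uses the network only through the following notion.

**Definition 7 (Consensus oracle).** A procedure $\hat Q$ is a *$(\chi_0,\delta_0)$-oracle* if there is a fixed symmetric matrix $Q$, with kernel $\mathcal C$ and other eigenvalues in $[1,\chi_0]$, such that $\|Q\mathbf v-\hat Q(\mathbf v)\|^2\le\delta_0\|\mathbf v\|_Q^2$ for all $\mathbf v$.

**Corollary 8.**

1. *The step $\hat A$ is a $(\chi,\delta)$-oracle that costs one round.*
2. *If $\sqrt\delta\le3/5$ and $\eta\in(0,1]$, there is a $(2,\delta_0)$-oracle with $\sqrt{\delta_0}=(1+\eta)\frac{\sqrt{\delta/2}}{1-\sqrt\delta}$ that costs $O_\eta(\sqrt\chi)$ rounds.*

*Proof.* Part 1 is (3). For part 2, take $\sigma=\eta/100$. Then $\gamma\ge(1-\eta/8)(1-\sqrt\delta)\ge1/3$, so that
$$\frac{1+\sigma}{\gamma}\le\frac{1+\eta/5}{1-\sqrt\delta},\qquad q\le e^{-\alpha/6}.$$
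Let $T=\lceil C_\eta/\alpha\rceil$, with $C_\eta$ so large that $(1+\sigma)q^T\le(\eta/5)^2$ and $3\alpha Tq^{T-1}/\gamma\le(\eta/5)^2/2$. Define
$$\hat Q(\mathbf v)=\frac{\mathbf v-\mathrm{Gossip}(\mathbf v,\sigma,T)}{1-\eta/5},\qquad Q=\frac{I-p_T(A)}{1-\eta/5}.$$
The matrix $Q$ vanishes on $\mathcal C$, and its eigenvalues on $\mathcal C^\perp$ lie in $[1,3/2]$. By (5) and (6),
$$\|Q\mathbf v-\hat Q(\mathbf v)\|\le\frac{1+2\eta/5}{1-\eta/5}\cdot\frac{\sqrt{\delta/2}}{1-\sqrt\delta}\,\|\mathbf v_\perp\|\le\sqrt{\delta_0}\,\|\mathbf v\|_Q.\qquad∎$$

## 3 Optimal distributed optimization with malicious agents

**Theorem 9 (Optimal worst-case performance).** *Let $\eta\in(0,1]$ and $0<\epsilon\le\zeta/\mu$, and set $s=\zeta/(\mu\epsilon)$. In each of the two cases below, a deterministic first-order method guarantees*
$$E_x\le\epsilon^2,\qquad E_f\le\mu\epsilon^2\big(3+12\kappa/s^2\big)\tag{8}$$
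*on all the networks and problems of Definitions 1 and 2.*

1. *If $\delta<1$ and $\epsilon\ge(1+\eta)\frac{\sqrt{\delta/2}}{1-\sqrt\delta}\,\frac\zeta\mu$, it uses $O_\eta(\mathcal T(\epsilon))$ rounds and $O_\eta(\mathcal G(\epsilon))$ gradient evaluations per agent.*
2. *If $\epsilon\ge(1+\eta)\sqrt\delta\,\frac\zeta\mu$, it uses $O_\eta(\mathcal T(\epsilon))$ rounds and $O_\eta(\mathcal T(\epsilon)+\mathcal G(\epsilon))$ gradient evaluations per agent.*

Letting $\eta\to0$ gives the upper bounds in (2). The smallest $\epsilon$ allowed in part 2 gives $E_f=O(\delta(1+\delta\kappa)\zeta^2/\mu)$. Each honest agent broadcasts one vector of $\mathbb R^d$ per round.

The guarantee extends to the worst agent, a criterion studied in [1], after a number of additional rounds that is logarithmic in $n$.

**Corollary 10 (Agreement and worst agent).** *Let $\delta<1$, and let $\mathbf x$ satisfy $E_x\le\epsilon^2$. Let $\mathbf m=\mathrm{Gossip}(\mathbf x,\sigma,T)$ with $\sigma=(1-\sqrt\delta)/10$, and let $\bar m$ be the average of the $m_i$. Then*
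$$\|\bar m-x^*\|\le\frac{1+\sqrt\delta}{1-\sqrt\delta}\,\epsilon,\qquad \max_{i\in\mathcal V}\|m_i-\bar m\|\le\sqrt{2n}\,\Big(1+\frac{(1-\sqrt\delta)^3}{200\sqrt\chi}\Big)^{-T/2}\epsilon .$$

*Proof.* Both $\|\bar{\mathbf x}-\mathbf x^*\|$ and $\|\mathbf x_\perp\|$ are at most $\epsilon$. Apply (5) and (4), with $\gamma=(1-\sqrt\delta)/2$. ∎

### 3.1 The algorithm

Fix a $(\chi_0,\delta_0)$-oracle $\hat Q$. The method runs in stages. Each stage approximately minimizes
$$F(\mathbf x)+h(\mathbf x),\qquad h(\mathbf x)=\frac1{2\beta}\|\mathbf u+\beta\mathbf x\|_Q^2,$$
for a penalty $\beta\ge\mu$ and a vector $\mathbf u$ that represents the multiplier $Q\mathbf u$.

Two choices make this resilient. First, the agents store $\mathbf u$ and pass it through the oracle at every call, so oracle errors do not accumulate in the multiplier. Second, the penalty never exceeds $\mu/\delta_0$, so that strong convexity can absorb the attack. Let $F_0=F-\frac\mu2\|\cdot\|^2$, which is convex.

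> **Algorithm 2: Stage$(\mathbf z^0,\mathbf u,\beta)$.** Set $B=2\beta\chi_0$, $K=\lceil8\sqrt{B/(\eta\mu)}\,\rceil$, $\mathbf x^0=\mathbf z^0$ and $t_0=1$. Define $t_{k+1}\in(0,1)$ by $(1-t_{k+1})/t_{k+1}^2=1/t_k^2$. For $k=0,\dots,K-1$, with $t=t_k$:
>
> 1. Compute $\mathbf y^k=(1-t)\mathbf x^k+t\mathbf z^k$ and $\mathbf g^k=\hat Q(\mathbf u+\beta\mathbf y^k)$.
> 2. For the function
> $$\phi(\mathbf v)=\tfrac1tF_0\big((1-t)\mathbf x^k+t\mathbf v\big)+\tfrac\mu2\|\mathbf v\|^2+\langle\mathbf g^k,\mathbf v\rangle+\tfrac{tB}2\|\mathbf v-\mathbf z^k\|^2,$$
> find $\mathbf v^k$ such that
> $$\|\nabla\phi(\mathbf v^k)\|\le\tfrac{\sqrt\eta}2\,tB\,\|\mathbf v^k-\mathbf z^k\|.\tag{9}$$
> 3. Set $\mathbf x^{k+1}=(1-t)\mathbf x^k+t\mathbf v^k$ and $\mathbf z^{k+1}=\mathbf v^k-\nabla\phi(\mathbf v^k)/(tB+\mu)$.
>
> Return $\mathbf x^K$.

The function $\phi$ separates over the agents, so step 2 needs no communication. The usual bounds $1/(k+1)\le t_k\le2/(k+2)$ hold.

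> **Algorithm 3.** Let $\beta_\epsilon=(1+\eta)\mu s^2$.
>
> - If $\beta_\epsilon\le64L/\eta^2$, set $\bar\beta=\beta_\epsilon$ and $M=0$.
> - Otherwise, set $\bar\beta=8L/\eta$ and $M=\lceil\log_4(2s^2/\kappa)\rceil$.
>
> Let $J\ge1$ be the integer with $4^{1-J}\bar\beta\in[\mu,4\mu)$, and set $\mathbf u=0$.
>
> 1. By local minimization, find $\mathbf x^{(0)}$ with $\|\mathbf x^{(0)}-\mathbf x^*\|\le2\zeta/\mu$.
> 2. For $j=1,\dots,J$, set $\beta_j=4^{j-J}\bar\beta$ and $\mathbf x^{(j)}=\mathrm{Stage}(\mathbf x^{(j-1)},0,\beta_j)$.
> 3. For $j=J+1,\dots,J+M$, replace $\mathbf u$ by $\mathbf u+\bar\beta\mathbf x^{(j-1)}$ and set $\mathbf x^{(j)}=\mathrm{Stage}(\mathbf x^{(j-1)},\mathbf u,\bar\beta)$.
>
> Return $\mathbf x^{(J+M)}$.

The local problems are solved with a known method.

**Proposition 11 ([20, 21]).** *Let $\psi$ be convex and $\ell$-smooth, with minimizer $v^\circ$. Starting from $z$, $N$ steps of Nesterov's fast gradient method followed by $N$ steps of OGM-G give a point $v$ with $\|\nabla\psi(v)\|\le3\ell\,\|z-v^\circ\|/(N+1)^2$.*

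Indeed, the first method reduces the function gap to $2\ell\|z-v^\circ\|^2/(N+1)^2$. The second makes the squared gradient norm at most $4\ell/(N+1)^2$ times this gap.

### 3.2 Performance of one stage

Let $\mathbf u^*\in\mathcal C^\perp$ solve $Q\mathbf u^*=-\nabla F(\mathbf x^*)$, so that $\|\mathbf u^*\|_Q\le\zeta$. Define
$$D(\mathbf x)=F(\mathbf x)-F(\mathbf x^*)-\langle\nabla F(\mathbf x^*),\mathbf x-\mathbf x^*\rangle,\qquad \Psi(\mathbf x)=D(\mathbf x)+\frac1{2\beta}\|\mathbf u+\beta\mathbf x-\mathbf u^*\|_Q^2.$$
Expanding the square shows that $\Psi$ and $F+h$ differ by a constant. We also have
$$\frac\mu2\|\mathbf x-\mathbf x^*\|^2\le D(\mathbf x)\le\frac L2\|\mathbf x-\mathbf x^*\|^2 .$$

**Lemma 12.** *Let $\delta_1=(1+\eta)\delta_0$, and assume $\delta_1\beta\le\mu$. For every $\mathbf w$, the output of Algorithm 2 satisfies*
$$\Psi(\mathbf x^K)\le\Psi(\mathbf w)+\xi+\frac{\eta\mu}{32}\|\mathbf z^0-\mathbf w\|^2,\qquad \xi=\frac{\delta_1\|\mathbf u+\beta\mathbf w\|_Q^2}{2(\mu-\delta_1\beta)},$$
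*where $\xi=0$ if its numerator vanishes.*

*Proof.* We drop the index $k$. Put $c=tB+\mu$, $\boldsymbol\rho=\nabla\phi(\mathbf v)$ and $\mathbf e=\nabla h(\mathbf y)-\mathbf g$. The function $h$ is convex and quadratic, with Hessian $\beta Q\preceq\frac B2I$. Since $\mathbf x^+-\mathbf y=t(\mathbf v-\mathbf z)$, expanding $h$ around $\mathbf y$ gives
$$h(\mathbf x^+)\le(1-t)h(\mathbf x)+t\Big[h(\mathbf w)-\frac\beta2\|\mathbf w-\mathbf y\|_Q^2+\langle\mathbf g+\mathbf e,\mathbf v-\mathbf w\rangle+\frac{tB}4\|\mathbf v-\mathbf z\|^2\Big].$$
The function $\phi$ is $c$-strongly convex and $\mathbf z^+=\mathbf v-\boldsymbol\rho/c$, so
$$\phi(\mathbf v)\le\phi(\mathbf w)-\frac c2\|\mathbf w-\mathbf z^+\|^2+\frac{\|\boldsymbol\rho\|^2}{2c}.$$
Multiply the second inequality by $t$ and add it to the first. Convexity gives
$$F_0((1-t)\mathbf x+t\mathbf w)\le(1-t)F_0(\mathbf x)+tF_0(\mathbf w),\qquad \|\mathbf x^+\|^2\le(1-t)\|\mathbf x\|^2+t\|\mathbf v\|^2 .$$
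We obtain
$$\Psi(\mathbf x^+)\le(1-t)\Psi(\mathbf x)+t\Psi(\mathbf w)+\frac{t^2B}2\big(\|\mathbf w-\mathbf z\|^2-\|\mathbf w-\mathbf z^+\|^2\big)+t\,\Xi,\tag{10}$$
where
$$\Xi=\Big[\langle\mathbf e,\mathbf z^+-\mathbf w\rangle-\frac\mu2\|\mathbf z^+-\mathbf w\|^2\Big]+\Big[\frac{\langle\mathbf e,\boldsymbol\rho\rangle}c+\frac{\|\boldsymbol\rho\|^2}{2c}-\frac{tB}4\|\mathbf v-\mathbf z\|^2\Big]-\frac\beta2\|\mathbf w-\mathbf y\|_Q^2 .$$

The first bracket is at most $\|\mathbf e\|^2/(2\mu)$. For the second, we use $\langle\mathbf e,\boldsymbol\rho\rangle\le\frac\eta2\|\mathbf e\|^2+\frac1{2\eta}\|\boldsymbol\rho\|^2$ and $c\ge\max\{\mu,tB\}$. Together with (9), this bounds it by $\eta\|\mathbf e\|^2/(2\mu)$. The oracle guarantees $\|\mathbf e\|^2\le\delta_0\|\mathbf u+\beta\mathbf y\|_Q^2$. With $a=\|\mathbf w-\mathbf y\|_Q$, it follows that
$$\Xi\le\frac{\delta_1}{2\mu}\big(\|\mathbf u+\beta\mathbf w\|_Q+\beta a\big)^2-\frac\beta2a^2\le\xi,$$
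by maximizing over $a$.

Subtract $\Psi(\mathbf w)+\xi$ from both sides of (10) and divide by $t_k^2$. The inequalities telescope, and $1-t_0=0$, so
$$\Psi(\mathbf x^K)-\Psi(\mathbf w)-\xi\le\frac{t_{K-1}^2B}{2}\|\mathbf z^0-\mathbf w\|^2\le\frac{2B}{K^2}\|\mathbf z^0-\mathbf w\|^2 .$$
The choice of $K$ concludes the proof. ∎

### 3.3 Proof of Theorem 9

We analyze Algorithm 3 with any oracle such that $\epsilon\ge(1+\eta)\sqrt{\delta_0}\,\zeta/\mu$. This condition means $\delta_1\beta_\epsilon\le\mu$. Since $\bar\beta\le\beta_\epsilon$, Lemma 12 applies to every stage. Let $P_j$ be the value at $\mathbf x^{(j)}$ of the function $\Psi$ of stage $j$.

**Penalty stages.** For $j\le J$, take $\mathbf w=\mathbf x^*$. Then $\xi=0$ and $\Psi(\mathbf w)\le\zeta^2/(2\beta_j)$. We claim that
$$P_j\le(1+\eta)\frac{\zeta^2}{2\beta_j}.\tag{11}$$
By Lemma 12, it suffices to check that $\mu\|\mathbf x^{(j-1)}-\mathbf x^*\|^2\le16\zeta^2/\beta_j$. For $j=1$, this follows from step 1 and $\beta_1\le4\mu$. For $j>1$, the left side is at most $2P_{j-1}\le8\zeta^2/\beta_j$ by induction.

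If $M=0$, then (11) gives $P_J\le\mu\epsilon^2/2$.

**Multiplier stages.** Suppose that $M>0$, so that $\bar\beta=8L/\eta\le\eta\beta_\epsilon/8$. In stage $j>J$, the updated vector $\mathbf u$ satisfies
$$P_{j-1}=D(\mathbf x^{(j-1)})+\frac1{2\bar\beta}\|\mathbf u-\mathbf u^*\|_Q^2 .$$
Take $\mathbf w=\mathbf x^*-(\mathbf u-\mathbf u^*)_\perp/\bar\beta$. Then $\mathbf u+\bar\beta\mathbf w-\mathbf u^*\in\mathcal C$, and hence
$$\Psi(\mathbf w)=D(\mathbf w)\le\frac L{\bar\beta}P_{j-1}=\frac\eta8P_{j-1},\qquad \xi\le\frac{\mu\epsilon^2}{2(1+\eta)(1-\eta/8)}.$$
Since $\bar\beta\ge\mu$, we also have
$$\|\mathbf x^{(j-1)}-\mathbf w\|^2\le2\|\mathbf x^{(j-1)}-\mathbf x^*\|^2+2\|\mathbf w-\mathbf x^*\|^2\le\frac4\mu P_{j-1}.$$
Lemma 12 gives $P_j\le\frac\eta4P_{j-1}+\xi$. By (11), $P_J\le\frac{\eta s^2}{4\kappa}\cdot\frac{\mu\epsilon^2}2$. Moreover, $(1+\eta)(1-\eta/8)(1-\eta/4)\ge1+\eta/4\ge(1-\eta/5)^{-1}$. Therefore
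$$P_{J+i}\le\Big(4^{-i}\,\frac{\eta s^2}{4\kappa}+1-\frac\eta5\Big)\frac{\mu\epsilon^2}2,\qquad i=0,\dots,M.$$
The choice of $M$ gives $P_{J+M}\le\mu\epsilon^2/2$ and $P_{J+M-1}\le\mu\epsilon^2$.

**Errors.** In both cases, the output $\mathbf x$ satisfies $D(\mathbf x)\le\mu\epsilon^2/2$, so $E_x\le\epsilon^2$.

To bound $E_f$, note that $D$ is nonnegative and $L$-smooth. Thus $\|\nabla D\|^2\le2LD$, and $D(\mathbf x')\le2D(\mathbf x)+L\|\mathbf x'-\mathbf x\|^2$ for all $\mathbf x'$. If $\mathbf x'$ stacks $n$ copies of $x_i$, then $D(\mathbf x')=f(x_i)-f(x^*)$. Averaging over $i$ gives
$$E_f\le\mu\epsilon^2+2L\|\mathbf x_\perp\|^2 .$$

- If $M=0$, then $\bar\beta\|\mathbf x\|_Q\le(2\bar\beta P_J)^{1/2}+\zeta\le(1+\sqrt2)\zeta$. Hence $L\|\mathbf x_\perp\|^2\le6\mu\epsilon^2\kappa/s^2$.
- If $M>0$, then $\bar\beta\|\mathbf x\|_Q\le(2\bar\beta P_{J+M})^{1/2}+(2\bar\beta P_{J+M-1})^{1/2}\le(1+\sqrt2)(\bar\beta\mu)^{1/2}\epsilon$. Hence $L\|\mathbf x_\perp\|^2\le\mu\epsilon^2$.

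This proves (8).

**Oracle calls.** A stage makes $K=O_\eta(\sqrt{\chi_0\beta/\mu})$ calls, and the penalties grow geometrically. The total is
$$N_Q=O_\eta\Big(\sqrt{\chi_0\bar\beta/\mu}\;(1+M)\Big)=O_\eta\Big(\sqrt{\chi_0\kappa}\,\log(1+s/\sqrt\kappa)\Big).$$
For the last equality, we use $s\le8\sqrt\kappa/\eta$ when $M=0$, and $s\ge\sqrt\kappa$ when $M>0$.

**Gradient evaluations.** With $O(\sqrt\kappa)$ evaluations, Proposition 11 halves the distance of an agent to its own minimizer. The stacked local minimizers lie within $\zeta/\mu$ of $\mathbf x^*$, and hence within $2R$ of the origin. Step 1 of Algorithm 3 thus costs $O(\sqrt\kappa\log(2\mu R/\zeta))$ evaluations.

In step 2 of Algorithm 2, the local part $\phi_i$ of $\phi$ is $tB$-strongly convex and $(tL+tB+\mu)$-smooth. Since $t\ge1/K$ and $B\ge\mu$, we have $\mu/(tB)=O_\eta(1)$. Let $v_i^\circ$ be the minimizer of $\phi_i$. With $O_\eta(1+\sqrt{L/B})$ evaluations, Proposition 11 gives
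$$\|\nabla\phi_i(v_i)\|\le\tfrac{\sqrt\eta}3\,tB\,\|z_i-v_i^\circ\|.$$
Strong convexity then gives $\|v_i-z_i\|\ge\frac23\|z_i-v_i^\circ\|$, which implies (9).

A stage therefore costs $O_\eta(K+\sqrt\kappa)$ evaluations. There are $J+M=O(\log(2s))$ stages, and $s\le R/\epsilon$. The total is $O_\eta(N_Q+\mathcal G(\epsilon))$.

**Choice of the oracle.** Part 2 of the theorem follows by taking the first oracle of Corollary 8. In part 1, the assumptions on $\epsilon$ imply $\sqrt\delta\le3/5$. We take the second oracle, and use $\eta/3$ in place of $\eta$ in both the oracle and the algorithm. This is allowed because $(1+\eta/3)^2\le1+\eta$. Then $\chi_0=2$, so $N_Q=O_\eta(\mathcal G(\epsilon))$, and the number of rounds is $O_\eta(\sqrt\chi\,N_Q)=O_\eta(\mathcal T(\epsilon))$. ∎

## 4 Lower bounds

The arguments in this section are classical, and we adapt them to Definitions 1 and 2. Part 1 below follows [22] and [2], part 2 follows [9], and part 3 follows [20] and [13]. The agents may know the whole weighted graph and send messages of any size.

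In part 3, the variables lie in $\ell^2$, where Sections 2 and 3 hold without change. We call an algorithm *zero-respecting* if an agent can make a coordinate nonzero, in a query, a message or its output, only when that coordinate is nonzero in a gradient or message it has received. This class contains the linear-span methods and Algorithm 3.

**Theorem 13 (Lower bounds).** *Consider any deterministic algorithm.*

1. *If $\delta\ge1$, then on some instance either an honest output is farther than $R/2$ from $x^*$, or two honest outputs differ by at least $\zeta/(2\mu)$.*
2. *If $0<\delta\le1$, the suprema of its errors over all instances satisfy*
$$E_x\ge\frac\delta2\,\frac{\zeta^2}{\mu^2},\qquad E_f\ge\frac{\delta(1+\delta\kappa)\,\zeta^2}{8\mu}.$$
3. *Let $\kappa\ge36$ and $\epsilon\le\zeta/(200\mu)$. If the algorithm is zero-respecting and guarantees $E_x\le\epsilon^2$ when $\mathcal B=\emptyset$, then in the worst case it uses at least $\mathcal T(\epsilon)/800$ rounds, and at least $\mathcal G(\epsilon)/24$ gradient evaluations at some agent.*

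*Proof of part 1.* Take a triangle with weights $1/2$. With any one of its three agents malicious, it satisfies Definition 1.

Now run the algorithm on the path $\mathbb Z$. Node $k$ executes the program of agent $k \bmod 3$ with the function $\frac\mu2(x-a_k)^2$, where $a_k$ is the projection of $2k\zeta/\mu$ on $[-R,R]$. Nodes $k$ and $k+1$ behave as the two honest agents of a triangle whose malicious agent imitates nodes $k-1$ and $k+2$. That instance satisfies Definition 2, with $x^*=(a_k+a_{k+1})/2$.

Let $m=\lceil\mu R/(2\zeta)\rceil\le\mu R/\zeta$. If honest outputs are always within $R/2$ of $x^*$, then node $m$ outputs at least $R/2$ and node $-m$ at most $-R/2$. Two consecutive outputs therefore differ by at least $R/(2m)\ge\zeta/(2\mu)$. ∎

*Proof of part 2.* Let $p=m/n\le\delta/2$, with $m\ge1$. Take a complete graph with weights $1/n$ and three classes of agents:

- $n-m$ agents in $\mathcal V_0$, holding $\frac\mu2x^2$;
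- $m$ agents in $\mathcal V_+$, holding $\frac L2(x-a)^2$;
- $m$ agents in $\mathcal V_-$, holding $\frac L2(x+a)^2$.

All of them follow the algorithm. Declaring $\mathcal V_-$ or $\mathcal V_+$ malicious gives two instances with the same execution, both satisfying Definition 1.

Choose $a$ so that their solutions are $\pm x_0$, with $x_0=\sqrt{p/(1-p)}\;\zeta/\mu\le R$. At the solution, the gradients have absolute value $\mu x_0$ on $\mathcal V_0$ and $(1-p)\mu x_0/p$ on the other honest class. Their mean square is $\zeta^2$, so Definition 2 holds.

Each agent of $\mathcal V_0$ has squared error at least $x_0^2$ on average over the two instances. One of them therefore has
$$E_x\ge(1-p)x_0^2=p\,\zeta^2/\mu^2,\qquad E_f=\tfrac\mu2(1-p+p\kappa)E_x .$$
Letting $p\to\delta/2$ proves the claim. ∎

*Proof of part 3.* Take a path with $n=\max\{2,\lfloor\sqrt\chi\rfloor\}$ agents and equal weights. The ratio of its extreme nonzero eigenvalues is $\cot^2(\pi/2n)\le\chi$, so it satisfies Definition 1 after scaling. Let $\mathcal V_1$ and $\mathcal V_2$ be its first and last $\lceil n/4\rceil$ agents. Each class is a fraction $p\ge1/4$ of the agents, and their distance is $\Delta\ge(n-1)/2\ge\sqrt\chi/8$.

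For $2\le H\le\sqrt\kappa/3$, put $\varrho=1-1/H$ and $\ell=2\mu\varrho H^2/p\le L-\mu$. Write $x[k]$, $k\ge1$, for the coordinates of $x$, and set $x[0]=a$, a constant. Every agent holds $\frac\mu2\|x\|^2$. The agents of $\mathcal V_1$ add the terms $\frac\ell4(x[k]-x[k+1])^2$ for even $k\ge0$, and those of $\mathcal V_2$ add them for odd $k$.

These functions are $L$-smooth and $\mu$-strongly convex, and the solution is $x^*[k]=a\varrho^k$. Each coordinate of $\nabla f_i(x^*)$ is at most $5\mu H|x^*[k]|$ in absolute value. We choose $a$ such that $\|x^*\|=\zeta/(5\mu H)$, so that Definition 2 holds.

New coordinates can only be revealed by $\mathcal V_1$ and $\mathcal V_2$ in alternation. After $T$ rounds, all outputs are supported on the first $1+\lfloor T/\Delta\rfloor$ coordinates. Since $\varrho\ge\max\{1/2,e^{-2/H}\}$,
$$\epsilon\ge\varrho^{1+T/\Delta}\|x^*\|\ge\frac{\zeta}{10\mu H}\,e^{-2T/(\Delta H)},\qquad\text{so}\qquad T\ge\frac{\Delta H}2\log\frac s{10H}.$$
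Take $H=\min\{\sqrt\kappa/3,\ s/100\}$.

- If $H=s/100$, then $T\ge\Delta s/100$.
- Otherwise $s/\sqrt\kappa\ge33$, and $T\ge\frac{\Delta\sqrt\kappa}{12}\log(1+s/\sqrt\kappa)$.

In both cases, $T\ge\mathcal T(\epsilon)/800$.

For the gradient count, give the average $f$ of these functions to both agents of a two-agent network, with $H=\sqrt\kappa/3$ and $\|x^*\|=R$. Each evaluation reveals at most one new coordinate. With $N$ evaluations per agent, $\epsilon\ge R\varrho^{2N}\ge Re^{-4N/H}$. Hence $N\ge\frac{\sqrt\kappa}{12}\log(R/\epsilon)\ge\mathcal G(\epsilon)/24$. ∎

## 5 Conclusion

For smooth strongly convex problems on the networks of Definition 1, the effect of malicious agents is governed by the single ratio $\delta=2b/\lambda$. This ratio determines whether agreement is possible and which accuracy can be guaranteed. Above that accuracy, the communication and gradient complexities are those of a network without malicious agents.

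Several points remain open. The two sides of (2) differ by up to $\sqrt2$ when $\delta$ is not small. We have not optimized the dependence of the running times on $\eta$ and $1-\sqrt\delta$. The bounds are worst cases over a spectral class, and a particular graph may tolerate more. Finally, Theorem 4 uses the non-negativity of the weights, so it does not cover the signed averaging matrices allowed in [1].

## References

[1] S. Colla and J. M. Hendrickx. Exploiting agent symmetries for performance analysis of distributed optimization methods. arXiv:2403.11724, 2024.

[2] R. Gaucher, A. Dieuleveut and H. Hendrikx. Unified breakdown analysis for Byzantine robust gossip. *ICML*, 2025. arXiv:2410.10418.

[3] L. He, S. P. Karimireddy and M. Jaggi. Byzantine-robust decentralized learning via ClippedGossip. arXiv:2202.01545, 2022.

[4] Z. Wu, T. Chen and Q. Ling. Byzantine-resilient decentralized stochastic optimization with robust aggregation rules. *IEEE Trans. Signal Process.*, 2023.

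[5] H. J. LeBlanc, H. Zhang, X. Koutsoukos and S. Sundaram. Resilient asymptotic consensus in robust networks. *IEEE J. Sel. Areas Commun.*, 2013.

[6] E. M. Shahrivar, M. Pirani and S. Sundaram. Spectral and structural properties of random interdependent networks. *Automatica*, 2017.

[7] C. Fang, Z. Yang and W. U. Bajwa. BRIDGE: Byzantine-resilient decentralized gradient descent. *IEEE Trans. Signal Inf. Process. Netw.*, 2022.

[8] J. Peng, W. Li and Q. Ling. Byzantine-robust decentralized stochastic optimization over static and time-varying networks. *Signal Processing*, 2021.

[9] S. P. Karimireddy, L. He and M. Jaggi. Byzantine-robust learning on heterogeneous datasets via bucketing. *ICLR*, 2022.

[10] Q. Shi, J. Peng, K. Yuan, X. Wang and Q. Ling. Optimal complexity in Byzantine-robust distributed stochastic optimization with data heterogeneity. arXiv:2503.16337, 2025.

[11] R. Gaucher, A. Dieuleveut and H. Hendrikx. From inexact gradients to Byzantine robustness: acceleration and optimization under similarity. arXiv:2602.03329, 2026.

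[12] Y. Allouah, R. Guerraoui, N. Gupta, R. Pinot and G. Rizk. Robust distributed learning: tight error bounds and breakdown point under data heterogeneity. *NeurIPS*, 2023.

[13] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. *ICML*, 2017.

[14] D. Kovalev, A. Salim and P. Richtárik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. *NeurIPS*, 2020.

[15] H. Li, C. Fang, W. Yin and Z. Lin. Decentralized accelerated gradient methods with increasing penalty parameters. *IEEE Trans. Signal Process.*, 2020.

[16] A. Auslender and M. Teboulle. Interior gradient and proximal methods for convex and conic optimization. *SIAM J. Optim.*, 2006.

[17] P. Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.

[18] G. Lan and Y. Ouyang. Accelerated gradient sliding for structured convex optimization. *Comput. Optim. Appl.*, 2022.

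[19] D. Kovalev, A. Beznosikov, E. Borodich, A. Gasnikov and G. Scutari. Optimal gradient sliding and its application to optimal distributed optimization under similarity. *NeurIPS*, 2022.

[20] Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

[21] D. Kim and J. A. Fessler. Optimizing the efficiency of first-order methods for decreasing the gradient of smooth convex functions. *J. Optim. Theory Appl.*, 2021.

[22] M. J. Fischer, N. A. Lynch and M. Merritt. Easy impossibility proofs for distributed consensus problems. *Distributed Computing*, 1986.
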